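\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\negl}{\mathfrak o}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Infinitely many ``large'' conformal metrics]
{Infinitely many ``large'' conformal metrics of prescribed $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

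\begin{abstract}
Let $(M,g_0)$ be a closed connected manifold of dimension four, or of any even dimension $n\geq4$, whose Paneitz (critical GJMS) operator annihilates only the constants. We prove that, as soon as this operator has a negative eigenvalue, there is a nonempty $C^0$-open set of smooth functions each of which is the $Q$-curvature of infinitely many conformal metrics, with volumes tending to infinity. The total $Q$-curvature $k_P$ is arbitrary. Moreover, on every closed connected four-manifold, every smooth sign-changing function has this property for a nonempty open set of background metrics with $k_P<0$. Our metrics carry an unbounded number of exponentially small spherical bubbles, which are distributed according to the equilibrium measure of a condenser of negative energy.
\end{abstract}

\maketitle

\section{Introduction}

Which functions on a closed Riemannian manifold are curvatures of conformal metrics, and how many metrics share the same curvature? For the Gauss curvature these questions go back to \cite{KW}. On surfaces of higher genus, a prescribed function with a small positive part is the curvature of a ``small'' metric and of a second, ``large'' one. The large metrics were analysed in \cite{BGS} and \cite{dPR}.

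On a closed connected four-manifold $(M,g_0)$ the corresponding objects are the $Q$-curvature $Q_{g_0}=-\frac1{12}(\Delta R-R^2+3|\Ric|^2)$ and the Paneitz operator, which is given by
\begin{equation}\label{paneitz}
\langle P_{g_0}u,u\rangle=\int_M\Big[(\Delta u)^2+\frac23R|\nabla u|^2-2\Ric(\nabla u,\nabla u)\Big]dV_{g_0}.
\end{equation}
In every even dimension $n\geq4$ one has likewise the critical GJMS operator $P_{g_0}$ and Branson's $Q$-curvature \cite{GJMS,Br}. The operator is self-adjoint, has leading part $(-\Delta)^{n/2}$ and annihilates constants. We normalize $Q$ so that $g=e^{2u}g_0$ has $Q$-curvature $f$ exactly when
\begin{equation}\label{main}
P_{g_0}u+2Q_{g_0}=2fe^{nu}.
\end{equation}
The number $k_P=\int_MQ_{g_0}dV_{g_0}$ is a conformal invariant. On the round sphere it equals $\Lambda/2$, where $\Lambda=(n-1)!\,|S^n|$; thus $\Lambda=16\pi^2$ for $n=4$. We shall work under the customary hypothesis
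\begin{equation}\label{ker}
\ker(P_{g_0})=\{\text{constants}\}.
\end{equation}

Suppose first that $f$ has a strict sign. Then $\int_MfdV_g=k_P$ bounds the volume of all solutions. For $f>0$ and $k_P\notin\frac\Lambda2\mathbb N$ the set of solutions is compact, whether or not $P_{g_0}$ has negative eigenvalues, and this is the basis of the existence theory for constant $Q$-curvature; see \cite{DR,Ma,DM,Nd}.

For sign-changing $f$ the identity $\int_MfdV_g=k_P$ no longer controls the volume. On surfaces this difficulty can be overcome by the method of moving planes, and compactness holds in the non-resonant positive case when $0$ is a regular value of $f$ \cite{CL,DLR}. In dimension four, for $k_P<0$ and $P_{g_0}\geq0$, Baird, Fardoun and Regbaoui \cite{BFR} solved \eqref{main} when the positive part of $f$ is small. Under the same hypotheses Galimberti \cite{Ga} considered $f=f_0+\lambda$, with $\max f_0=0$ and $\lambda>0$ small. He found a second solution and showed that, along a sequence $\lambda\downarrow0$, it blows up at no more than eight points. See also \cite{NZ} for the case $k_P=0$ and \cite{HM} for the limit equations. These works leave open how large the set of solutions can be for one fixed $f$.

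The purpose of this paper is to show that this set can be infinite, and unbounded in volume, for open sets of data. This happens whenever the assumption $P_{g_0}\geq0$ of \cite{BFR,Ga} fails. By a \emph{condenser} we mean a pair $K=(K_+,K_-)$ of disjoint subsets of $M$, each of which is the closure of a nonempty open set with smooth boundary. Our first result is:

\begin{theorem}\label{thm1}
Let $(M,g_0)$ be closed and connected, of even dimension $n\geq4$. Assume that \eqref{ker} holds and that $P_{g_0}$ has a negative eigenvalue. Then there exist a condenser $K$, a continuous function $f_*$ on $K_+\cup K_-$ with $\pm f_*>0$ on $K_\pm$, and $\eps>0$, with the following property. Every $f\in C^\infty(M)$ with $|f-f_*|<\eps$ on $K_+\cup K_-$ is the $Q$-curvature of a sequence of conformal metrics whose volumes tend to infinity.
\end{theorem}

Nothing is assumed about $k_P$, or about $f$ outside $K_+\cup K_-$. In particular $f$ may be real analytic with $0$ as a regular value. For an example in the negative case, take the product of a flat torus and a closed hyperbolic surface. Here $Q_{g_0}=-1/6$ and the eigenvalues of $P_{g_0}$ are $(\lambda+\lambda')^2-\frac43\lambda+\frac23\lambda'$, where $\lambda,\lambda'$ are eigenvalues of the two factors. The theorem applies to all large dilations of the torus, with countably many exceptions.

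Often only the signs of $f$ matter. Let $G$ be the Green function of $P_{g_0}/(n\Lambda)$. For a measure $\mu$ set $G\mu=\int G(\cdot,y)d\mu(y)$ and $I(\mu)=\iint G\,d\mu\,d\mu$. Let $\cP(K)$ be the set of all $\mu=\mu_+-\mu_-$ with $\mu_\pm$ probability measures on $K_\pm$, and let
\[
e(K)=\min_{\cP(K)}I.
\]
A minimizer $\mu$ is called an \emph{equilibrium} of $K$. Its potential $v=G\mu$ is continuous by Lemma \ref{equil} below. We call $\mu$ \emph{interior} if
\begin{equation}\label{interior}
v>\min_{K_+}v\ \text{ on }\partial K_+,\qquad v<\max_{K_-}v\ \text{ on }M\setminus\inte K_-,
\end{equation}
and we call $K$ \emph{stable} if all its equilibria are interior. These notions are conformally invariant.

\begin{theorem}\label{thm2}
Let $(M,g_0)$ be closed and connected, of even dimension $n\geq4$, and assume \eqref{ker}.

i) If $K$ is stable and $f\in C^\infty(M)$ satisfies $\pm f>0$ on $K_\pm$, then for every sufficiently large integer $k$ there is a conformal metric $g_k$ of $Q$-curvature $f$ with $\int_Mf_+dV_{g_k}=k\Lambda/2+o(1)$.

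ii) If $P_{g_0}$ has exactly one negative eigenvalue, counted with multiplicity, then a stable condenser exists.
\end{theorem}

Unlike in \cite{BFR,Ga}, the positive part of $f$ need not be small. In dimension four, neither the topology of $M$ nor the shape of $f$ is an obstruction:

\begin{theorem}\label{thm3}
Let $M$ be any closed connected four-manifold and let $f\in C^\infty(M)$ be any function that changes sign. There is a nonempty $C^\infty$-open set of metrics $g_0$, all satisfying \eqref{ker} and $k_P<0$, for which the conclusion of Theorem \ref{thm2} i) holds. In particular, $f$ is the $Q$-curvature of infinitely many pairwise non-isometric metrics conformal to $g_0$.
\end{theorem}

Finally, we describe the metrics. We write $|x-y|$ for the distance in $(M,g_0)$.

\begin{theorem}\label{thm4}
The metrics $g_k=e^{2u_k}g_0$ of the preceding theorems, where in Theorem \ref{thm1} $k$ runs through an infinite set of integers, can be chosen with the following properties. One has $e(K)<0$, and there are $k$ disjoint balls $B_r(x_i)\subset K_+$ and scales $\delta_i\leq r^4$ with
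\[
\log\delta_i=\frac kn\big(e(K)+o(1)\big),
\]
such that, uniformly in $i$ and on $B_r(x_i)$,
\[
u_k=\log\frac{2\delta_i}{\delta_i^2+|\cdot-x_i|^2}+\frac1n\log\frac{(n-1)!}{2f(x_i)}+o(1).
\]
Every subsequence has a further subsequence along which, for an interior equilibrium $\mu$ with potential $v$,
\[
\frac1k\sum_i\delta_{x_i}\rightharpoonup\mu_+,\qquad \frac1kf\,dV_{g_k}\rightharpoonup\frac\Lambda2\mu,\qquad \frac{\vol(M,g_k)}k\to\frac\Lambda2\int\frac{d|\mu|}{|f|},
\]
and $u_k/k\to(v-\max v)/n$ in $L^1(M)$.
\end{theorem}

To our knowledge, these are the first solutions of \eqref{main} with fixed smooth data on a closed manifold whose number of bubbles is unbounded. The non-compactness results \cite{WZ,GKW} concern operators of order less than the dimension, and specially constructed metrics in high dimensions.

The mechanism is the following. Put $k$ bubbles in $K_+$. Their curvature is compensated by diffuse negative curvature in $K_-$, where the conformal factor is then of order $o(k)$. The potential drop from $K_-$ to $K_+$ is proportional to $k\,e(K)$. If $e(K)<0$, the bubbles therefore sit in a region where the metric has collapsed exponentially, and $e^{k\,e(K)}$ serves as a small parameter although the equation contains none. This requires a negative eigenvalue, so it has no analogue on surfaces, and our results say nothing about the case $P_{g_0}\geq0$.

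We use the finite-dimensional reduction developed for Liouville equations with a small parameter and a fixed number of bubbles in \cite{dPKM,EGP,CMM}. The idea of taking the number of bubbles as the large parameter is due to Wei and Yan \cite{WY}, who used symmetric configurations for the scalar curvature equation. We have no symmetry, and locate the bubbles by methods from the theory of weighted Fekete points \cite{ST}.

\section{Equilibrium measures}

We assume \eqref{ker} from now on, normalize the volume to one, and identify a function $\sigma$ with the measure $\sigma\,dV_{g_0}$. Let $L=P_{g_0}/(n\Lambda)$, so that $LG(\cdot,y)=\delta_y-1$ and $\int G(\cdot,y)=0$. We use the standard consequences of the parametrix construction (compare \cite{CY,Ma,Nd}). The function $G$ is symmetric and smooth off the diagonal, and
\begin{equation}\label{green}
G(x,y)=2n\log\frac1{|x-y|}+H(x,y),\qquad |\nabla^jG(x,y)|\leq C_j|x-y|^{-j}\quad(j\geq1).
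\end{equation}
Here $H\in C^{0,1/2}(M\times M)$, the function $x\mapsto H(x,x)$ is smooth, and $H\in C^0(M\times M)$ depends continuously on the metric.

Set $q=2Q_{g_0}/\Lambda$, $\kappa=\int q$, $w=nu+Gq$ and $h=\frac2\Lambda fe^{-Gq}$. Then \eqref{main} becomes $Lw+\kappa=he^w$. Its solutions are the critical points of
\[
E(w)=\frac12\langle Lw,w\rangle+\kappa\int w-\int he^w,\qquad w\in H^{n/2}(M).
\]
By Adams' inequality \cite{Ad,Fo} and elliptic regularity, $E$ is smooth and its critical points are smooth functions.

Let $X$ be the span of the eigenfunctions of $L$ with negative eigenvalue, normed by $|a|^2=-\langle La,a\rangle$. Let $Y$ be its $L^2$-orthogonal complement in $H^{n/2}(M)$, with the equivalent norm $\|\vp\|^2=\langle L\vp,\vp\rangle+(\int\vp)^2$. Write $G=G^++G^-$, where the smooth kernel $G^-$ is the part of the spectral expansion belonging to $X$. Define $H^+=H-G^-$ and $I^\pm$ accordingly. A positive measure has finite energy exactly when it lies in $H^{-n/2}(M)$, and $I$, $I^+$ extend to quadratic forms on that space, with $I^+\geq0$. For $\mu\in H^{-n/2}(M)$ we have $G^+\mu\in Y$ and
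\begin{equation}\label{Gplus}
\langle LG^+\mu,\vp\rangle=\int\vp\,d\mu-\mu(M)\int\vp,\qquad\vp\in Y.
\end{equation}

For $s>0$ let
\[
N_s\mu(y)=\int\log_+\frac s{|y-z|}\,d\mu(z),\qquad G_s\mu=G\mu-2nN_s\mu .
\]
The kernel $G_s$ is continuous. If $y'$ is a point of $\supp\mu$ nearest to $y$, then $|y'-z|\leq2|y-z|$ on $\supp\mu$. Hence
\begin{equation}\label{nearest}
\sup_MN_s\mu\leq\sup_{\supp\mu}N_{2s}\mu\qquad\text{for }\mu\geq0.
\end{equation}
For $z\in K_\pm$ let $\tau_{z,s}$ be the normalized volume measure of $K_\pm\cap B_s(z)$. Distinguishing the cases $|y-z|\geq2s$ and $|y-z|<2s$, one finds
\begin{equation}\label{dom}
G\tau_{z,s}(y)\leq G(y,z)+C .
\end{equation}
Since $K_+$ and $K_-$ are disjoint, $I$ is weakly lower semicontinuous on $\cP(K)$, so equilibria exist.

\begin{lemma}\label{equil}
Let $\mu$ be an equilibrium of $K$ and $v=G\mu$. Then $N_s\mu_\pm\to0$ uniformly as $s\downarrow0$, so that $G\mu_\pm$ are continuous. With $c_+=\min_{K_+}v$ and $c_-=\max_{K_-}v$, we have $v=c_\pm$ on $\supp\mu_\pm$ and $e(K)=c_+-c_-$.
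\end{lemma}

\begin{proof}
Let $c=\int v\,d\mu_+$. The first variation gives $\int v\,d\tau_{z,s}\geq c$ for $z\in K_+$. By \eqref{dom} and dominated convergence, $v\geq c$ on $K_+$. So $v=c$ holds $\mu_+$-a.e., and by lower semicontinuity it holds on $\supp\mu_+$. It follows that $N_s\mu_+$ is finite and continuous on $\supp\mu_+$. By Dini's theorem it tends to zero uniformly there, and by \eqref{nearest} on $M$. The argument for $\mu_-$ is the same. Finally $I(\mu)=\int v\,d\mu=c_+-c_-$.
\end{proof}

In particular, if $K$ has an interior equilibrium, then $e(K)<0$.

\section{The discrete problem}

Fix a condenser $K$ and a continuous function $\ell$ on $K_+\cup K_-$. Let $k$ be a large integer and $m=k-\kappa$. A \emph{configuration} $(x,\sigma)$ consists of distinct points $x_1,\dots,x_k\in K_+$ and a bounded function $\sigma\geq0$ which vanishes outside $K_-$ and has $\int\sigma=m$. With $\nu=\sum_i\delta_{x_i}$, we define
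\begin{align*}
F_k(x,\sigma)={}&\frac12\sum_{i\neq j}G(x_i,x_j)+\frac12\sum_iH(x_i,x_i)-\int\sigma\,G\nu+\frac12I(\sigma)\\
&+\int\sigma\log\sigma+\int\ell\,d(\nu-\sigma),
\end{align*}
and $F_k^*=\inf F_k$. As $F_k$ need not be convex in $\sigma$, we add a variable $a\in X$ and set
\begin{equation}\label{Fa}
\begin{split}
F_k(x,\sigma,a)&=F_k(x,\sigma)+\tfrac12|a-G^-(\nu-\sigma)|^2\\
&=F_k^+(x,\sigma)+\int a\,d(\nu-\sigma)+\tfrac12|a|^2 .
\end{split}
\end{equation}
Here $F_k^+$ is defined as $F_k$, with $G^+,H^+,I^+$ in place of $G,H,I$. The second line shows that \eqref{Fa} is convex in $\sigma$.

For given $(x,a)$, the functional
\[
Y\ni\psi\mapsto\frac12\langle L\psi,\psi\rangle-m\int\psi+\int_{K_-}e^{\ell+a+G^+\nu+\psi}
\]
has positive definite Hessian. It is coercive by the inequalities of Jensen and Poincar\'e, since $m>0$. So it has a unique minimizer $\psi$, which depends smoothly on $(x,a)$. Put
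\[
W=a+G^+\nu+\psi,\qquad\sigma=\sigma_{x,a}=e^{\ell+W}\mathbf 1_{K_-}.
\]
The Euler--Lagrange equation reads
\begin{equation}\label{outer}
\langle L\psi,\vp\rangle+\int\sigma\vp=m\int\vp,\qquad\vp\in Y.
\end{equation}
Thus $\int\sigma=m$ and $\psi=\bar\psi-G^+\sigma$, where $\bar\psi=\int\psi$. In particular $\psi$ and $\sigma$ are bounded. The relation $\log\sigma=\ell+W$ on $K_-$ is the Euler--Lagrange equation of the convex functional $F_k(x,\cdot,a)$, so $\sigma_{x,a}$ minimizes it. Define
\[
\Phi_k(x,a)=F_k(x,\sigma_{x,a},a),\qquad\cD_k=\{(x,a):\Phi_k(x,a)\leq F_k^*+1\}.
\]
Then $\inf\Phi_k=F_k^*$. The function $\Phi_k$ is continuous, and it tends to infinity when two points collide or $|a|\to\infty$. Hence $\cD_k$ is compact. Lastly, let $W_i=W+2n\log|\cdot-x_i|$ be the regular part of $W$ at $x_i$.

\begin{proposition}\label{discrete}
Let $(x,a)\in\cD_k$ along a sequence $k\to\infty$, and let $\sigma=\sigma_{x,a}$. Along a subsequence, $\nu/k\rightharpoonup\mu_+$ and $\sigma/k\rightharpoonup\mu_-$, where $\mu$ is an equilibrium of $K$. With $v,c_\pm$ as in Lemma \ref{equil}, we have, uniformly in $i\neq j$:

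i) $v(x_i)\to c_+$ and $|x_i-x_j|\geq e^{-o(k)}$;

ii) $W\leq k(v-c_-)+o(k)+2n\log_+(1/\dist(\cdot,\supp\nu))$ uniformly on $M$, and $W/k\to v-c_-$ in $L^1(M)$;

iii) $W_i(x_i)=k(e(K)+o(1))$.
\end{proposition}

\begin{proof}
Let $\mu'$ be any equilibrium. Choose the points $x_i$ independently with law $\mu'_+$, and take $\sigma=m\int\tau_{z,s}\,d\mu'_-(z)$. Computing the expectation of $F_k$, and letting first $k\to\infty$ and then $s\downarrow0$ with the help of \eqref{dom}, we get $\limsup F_k^*/k^2\leq e(K)/2$. For the given sequence, on the other hand, we may bound $F_k$ from below by means of the kernels $G_s$. This yields $\liminf F_k(x,\sigma)/k^2\geq I(\mu)/2$ for any weak limit $\mu$. So $\mu$ is an equilibrium.

By \eqref{Fa} we have $|a-G^-(\nu-\sigma)|^2\leq2$, and therefore
\begin{equation}\label{WG}
W=G(\nu-\sigma)+\bar\psi+O(1).
\end{equation}
Let $V_i=\sum_{j\neq i}G(\cdot,x_j)-G\sigma$. Moving $x_i$ while keeping everything else fixed lowers $F_k(x,\sigma)$ by at most $1$. So $V_i(x_i)\leq V_i+C$ on $K_+$. Integrating against $\mu_+$, and using the continuity of $G\mu_+$, we obtain
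\[
\frac1kV_i(x_i)\leq\int G\mu_+\,d\mu+o(1)=c_++o(1).
\]
For fixed $s<\dist(K_+,K_-)$ we also have
\[
\frac1kV_i(x_i)=G_s\mu(x_i)+o(1)+\frac{2n}k\sum_{j\neq i}\log_+\frac s{|x_i-x_j|}.
\]
Now $G_s\mu\to v$ uniformly as $s\downarrow0$, and $v(x_i)\geq c_+$. It follows that $v(x_i)\to c_+$, that $V_i(x_i)/k\to c_+$, and that
\begin{equation}\label{near}
\lim_{s\downarrow0}\ \limsup_{k\to\infty}\ \max_i\frac1k\sum_{j\neq i}\log_+\frac s{|x_i-x_j|}=0.
\end{equation}
This proves i).

If $x_i$ is the point nearest to $y$, then $|x_i-x_j|\leq2|y-x_j|$ for all $j$. Since $N_s\sigma\geq0$, \eqref{near} gives
\[
G(\nu-\sigma)(y)\leq kv(y)+o(k)+2n\log_+\frac1{|y-x_i|}.
\]
Also $G(\nu-\sigma)/k\to v$ in $L^1(M)$. In view of \eqref{WG}, ii) and iii) follow once we know that $\bar\psi/k\to-c_-$. First,
\[
m=\int_{K_-}e^{\ell+W}\leq\exp(\bar\psi+kc_-+o(k)).
\]
Conversely, let $z\in\supp\mu_-$. For fixed $s$, Jensen's inequality gives
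\[
\log m\geq\int W\,d\tau_{z,s}-C_s=\bar\psi+k\int v\,d\tau_{z,s}+o(k).
\]
Letting $s\downarrow0$ concludes the proof.
\end{proof}

\section{Existence of critical points with many bubbles}

\begin{proposition}\label{exist}
Let $f\in C^\infty(M)$ with $\pm f>0$ on $K_\pm$, let $\ell=\log|h|$, and let $\cN$ be an infinite set of positive integers. Assume that every equilibrium which arises in Proposition \ref{discrete} from a sequence of $k\in\cN$ is interior. Then for all large $k\in\cN$ equation \eqref{main} has a solution $u_k$ with $\int f_+e^{nu_k}=k\Lambda/2+o(1)$ and with the properties listed in Theorem \ref{thm4}.
\end{proposition}

Theorem \ref{thm2} i) is an immediate consequence. The rest of this section is devoted to the proof. All estimates are uniform in $(x,a)\in\cD_k$, for large $k\in\cN$. We write $A\lesssim B$ for $A\leq k^CB$. The symbol $\negl$ denotes any quantity bounded by $e^{-ck}$ for some $c>0$, and we call such quantities \emph{negligible}.

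Arguing by contradiction with Proposition \ref{discrete} and \eqref{interior}, we find $0<\gamma<|e(K)|/3$ such that $\dist(x_i,\partial K_+)\geq\gamma$ and
\begin{equation}\label{gap}
W\leq-2\gamma k+2n\log_+\frac1{\dist(\cdot,\supp\nu)}\qquad\text{on }M\setminus K_-.
\end{equation}
In the same way, $\sigma\leq e^{o(k)}$, and the separation in i) and statement iii) hold uniformly. Set
\[
r=e^{-\gamma k/(2n)},\qquad U_\delta(s)=\frac{b_n\delta^n}{(\delta^2+s^2)^n},\qquad b_n=\frac{2^n}{|S^n|},
\]
and define $\delta_i$ by
\begin{equation}\label{delta}
b_n\delta_i^n=h(x_i)e^{W_i(x_i)}.
\end{equation}
Then $\log\delta_i=\frac kn(e(K)+o(1))$ and $\delta_i\leq r^4$. The balls $B_{\sqrt r}(x_i)$ are disjoint and lie in $K_+$.

Fix a cut-off function $0\leq\chi\leq1$ which equals $1$ on $[0,1]$ and is supported in $[0,2)$. Put $\chi_i=\chi(|\cdot-x_i|/r)$ and
\[
\rho_i=t_i\,\chi_i\,U_{\delta_i}(|\cdot-x_i|),\qquad\rho=\sum_i\rho_i,\qquad\omega=\rho+\sigma+1,
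\]
where $t_i=1+\negl$ is chosen so that $\int\rho_i=1$. Our approximate solution is
\[
w_0=a+\psi+G^+\rho=a+\bar\psi+G^+(\rho-\sigma).
\]

The weight $\omega$ is exponentially large, but this causes only polynomial losses. Indeed $\int\omega\leq Ck$ and $\omega\leq e^{Ck}$, so H\"older's inequality gives
\begin{equation}\label{holder}
\int\omega|\eta|\leq Ck\,\|\eta\|_{L^k(M)}.
\end{equation}
Adams' inequality states that $\int\exp(c\vp^2/\|\vp\|^2)\leq C$ for $0\neq\vp\in Y$. Together with \eqref{green}, it follows that for each fixed $p\geq1$
\begin{equation}\label{weighted}
\int\omega|\vp|^p\lesssim\|\vp\|^p,\qquad\int\omega\,|G^+(y,\cdot)|^p\lesssim1,\qquad\int\omega e^{p|\vp|}\lesssim1\ \text{ if }\|\vp\|\leq\frac1k .
\end{equation}
Consider on $Y$ the scalar product $(\vp,\vp')_*=\langle L\vp,\vp'\rangle+\int\sigma\vp\vp'$. Applying \eqref{weighted} to $\vp$ and to $\vp-\int\vp$, we see that $\|\vp\|\lesssim\|\vp\|_*\lesssim\|\vp\|$.

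We also recall some facts about the sphere. The map
\[
z\mapsto p=\frac{(\delta^2-|z|^2,\,2\delta z)}{\delta^2+|z|^2}
\]
carries $U_\delta(|z|)dz$ to the uniform probability measure $dp$ on $S^n$, and sends infinity to $\infty=(-1,0)$. The functions $S^j=\sqrt{n+1}\,p^j$, $0\leq j\leq n$, are orthonormal. For $\xi\in L^2(S^n)$ with mean zero, let $\Theta\xi(p)=-2n\int\log|p-p'|\,\xi(p')dp'$. The operator $\Theta$ is bounded from $L^2$ to $C^0$. It multiplies spherical harmonics of degree $l$ by $n!/(l(l+1)\cdots(l+n-1))$; see \cite{Be}. This factor is $1$ for $l=1$ and at most $1/(n+1)$ for $l\geq2$. From $2\delta|z-z'|=|p-p'|(\delta^2+|z|^2)^{1/2}(\delta^2+|z'|^2)^{1/2}$ one obtains
\begin{equation}\label{flat}
\begin{split}
-2n\int_{\R^n}\log|z-z'|\,U_\delta(|z'|)\,dz'&=-n\log(\delta^2+|z|^2),\\
-2n\int_{\R^n}\log|z-z'|\,\xi(p')\,U_\delta(|z'|)\,dz'&=\Theta\xi(p)-\Theta\xi(\infty).
\end{split}
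\end{equation}

\begin{lemma}\label{approx}
We have $|he^{w_0}-\rho+\sigma|\leq\negl\,\omega$. Moreover $E(w_0)=-\Phi_k(x,a)+C_nk-\kappa+\negl$, where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $y'\in B_{2r}(x_i)$. For $y\notin B_{\sqrt r}(x_i)$, \eqref{green} gives $G^+(y,y')=G^+(y,x_i)+\negl$. For $y\in B_{\sqrt r}(x_i)$ it gives
\begin{equation}\label{local}
G^+(y,y')=-2n\log|z-z'|+H^+(y,x_i)+\negl,
\end{equation}
where $z,z'$ are the normal coordinates of $y,y'$ at $x_i$. Since $\delta_i/r$ is negligible, so is the effect of the cut-off. Thus \eqref{flat} yields, uniformly on $M$,
\begin{equation}\label{Grho}
G^+\rho_i=-n\log(\delta_i^2+|\cdot-x_i|^2)+H^+(\cdot,x_i)+\negl.
\end{equation}
Outside the balls $B_r(x_i)$ we therefore have $w_0=W+\negl$. On $K_-$ this means $he^{w_0}=-\sigma(1+\negl)$. Outside $K_-$ and these balls, $e^{w_0}$ is negligible by \eqref{gap}, and $\rho\leq Cr^{2n}$. On $B_{2r}(x_i)$ the oscillation of $W_i$ is negligible, by \eqref{green} and the separation of the points. So \eqref{delta} and \eqref{Grho} give
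\begin{equation}\label{inner}
h(x_i)e^{w_0}=(1+\negl)\,U_{\delta_i}(|\cdot-x_i|)\qquad\text{on }B_{2r}(x_i).
\end{equation}
The first claim follows.

Next, $\int(\rho-\sigma)=\kappa$, so that
\[
\int(\rho-\sigma)w_0=\int(\rho-\sigma)a+\kappa\bar\psi+I^+(\rho-\sigma).
\]
We use this to eliminate $\kappa\bar\psi$ from $E(w_0)=-\frac12|a|^2+\frac12I^+(\rho-\sigma)+\kappa\bar\psi-\kappa+\negl$, and get
\[
E(w_0)=-\frac12|a|^2-\frac12I^+(\rho-\sigma)-\int(\rho-\sigma)a+\int(\rho-\sigma)w_0-\kappa+\negl .
\]
Here $\int\sigma w_0=\int\sigma(\log\sigma-\ell)+\negl$. By \eqref{inner} and \eqref{Grho}, with dimensional constants $C_n',C_n''$,
\begin{align*}
\int\rho_iw_0&=-n\log\delta_i-\ell(x_i)+C_n'+\negl,\\
I^+(\rho_i)&=-2n\log\delta_i+H^+(x_i,x_i)+C_n''+\negl .
\end{align*}
The terms in $\log\delta_i$ cancel. In all remaining terms $\rho_i$ may be replaced by $\delta_{x_i}$ with negligible error, and we arrive at the second line of \eqref{Fa}.
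\end{proof}

By means of normal coordinates at $x_i$ and the above map with $\delta=\delta_i$, we identify $B_{2r}(x_i)$ with a subset of $S^n$ whose complement has negligible measure. Define
\[
B(\vp,\vp')=(\vp,\vp')_*-\int\rho\vp\vp',\qquad\Xi_i^j(\vp)=\int\rho_iS^j\vp\quad(1\leq j\leq n),
\]
and let $Y_0\subset Y$ be the common kernel of the functionals $\Xi_i^j$.

\begin{lemma}\label{linear}
The form $B$ induces an isomorphism $Y_0\to Y_0'$ whose inverse has norm $\lesssim1$.
\end{lemma}

\begin{proof}
For $\vp\in Y$ let $\vp_i\in L^2(S^n)$ be the function $\chi_i\vp$, extended by zero. We write $(\cdot,\cdot)$ for the scalar product of $L^2(S^n,dp)$. By \eqref{weighted}, $\|\vp_i\|_{L^2}\lesssim\|\vp\|$ and $\int\rho_i\vp\vp'=(\vp_i,\vp_i')+\negl\|\vp\|\|\vp'\|$.

Let $\xi\in L^2(S^n)$ have mean zero and norm one. Then $\int\rho_i\xi=\negl$, and we put
\[
Z_i\xi=G^+\Big(\rho_i\Big(\xi-\int\rho_i\xi\Big)\Big),\qquad\text{so that }\|Z_i\xi\|\lesssim1.
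\]
The density in parentheses has mass zero. As in the previous proof, $Z_i\xi$ is therefore negligible outside $B_{\sqrt r}(x_i)$. On $B_{2r}(x_i)$ it equals $\Theta\xi-\Theta\xi(\infty)+\negl$, by \eqref{local} and \eqref{flat}. The Cauchy--Schwarz inequality shows that these errors are uniform in $\xi$. Together with \eqref{Gplus}, this gives for all $\vp\in Y$
\begin{align}
(\vp,Z_i\xi)_*&=(\vp_i,\xi)+\negl\|\vp\|,\label{test1}\\
B(\vp,Z_i\xi)&=(\vp_i,\xi-\Theta\xi)+\Theta\xi(\infty)\,(\vp_i,1)+\negl\|\vp\|.\label{test2}
\end{align}
For $j\geq1$ we have $\Theta S^j=S^j$ and $S^j(\infty)=0$, hence $B(\vp,Z_iS^j)=\negl\|\vp\|$. Moreover
\begin{equation}\label{matrix}
\Xi_i^j(Z_lS^p)=\delta_{il}\delta_{jp}+\negl\qquad(1\leq j,p\leq n).
\end{equation}
So $Y$ is the direct sum of $Y_0$ and the span of these $Z_iS^j$, with projections of norm $\lesssim1$.

Now let $\vp\in Y_0$, and set $\theta=\|B(\vp,\cdot)\|_{Y_0'}+e^{-ck}\|\vp\|$ with $c>0$ small. By the above, $\|B(\vp,\cdot)\|_{Y'}\lesssim\theta$. Expand
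\[
\vp_i=\alpha_i+\beta_iS^0+\sum_{j\geq1}\beta_{ij}S^j+\eta_i,
\]
where $\eta_i$ contains the harmonics of degree at least two. The constraints give $|\beta_{ij}|\lesssim\theta$. Taking $\xi=S^0$ in \eqref{test2}, and noting that $S^0(\infty)=-\sqrt{n+1}$, we get $|\alpha_i|\lesssim\theta$. Taking $\xi$ proportional to $\eta_i$, we then get $\|\eta_i\|_{L^2}\lesssim\theta$. Hence $\|\vp_i-\beta_iS^0\|_{L^2}\lesssim\theta$.

It remains to control the $\beta_i$. Let $\vp'=\vp-\sum_i\beta_iZ_iS^0$. Then $\|\vp'\|\lesssim\|\vp\|$ and, in $L^2(S^n)$,
\begin{equation}\label{prime}
\vp_i'=(\vp_i-\beta_iS^0)-\sqrt{n+1}\,\beta_i+\negl\|\vp\|.
\end{equation}
In particular $(\vp_i',S^0)=\negl\|\vp\|$, and so $|(\vp_i,\vp_i')|\lesssim\theta\|\vp\|$. By \eqref{test1},
\[
\|\vp'\|_*^2=(\vp,\vp')_*+\negl\|\vp\|^2=B(\vp,\vp')+\sum_i(\vp_i,\vp_i')+\negl\|\vp\|^2\lesssim\theta\|\vp\|.
\]
By \eqref{prime}, $|\beta_i|\lesssim\|\vp'\|+\theta$. Thus $\|\vp\|\lesssim(\theta\|\vp\|)^{1/2}+\theta$, which means $\|\vp\|\lesssim\theta$. Absorbing the negligible term, we get $\|\vp\|\lesssim\|B(\vp,\cdot)\|_{Y_0'}$. Since $B$ is symmetric, the lemma follows.
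\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By \eqref{Gplus}, we have $DE(w_0)[\vp]=\int(\rho-\sigma-he^{w_0})\vp$ for $\vp\in Y$. Lemma \ref{approx} and \eqref{weighted} show that $\|DE(w_0)\|_{Y'}=\negl$. They also show that, as bilinear forms on $Y$,
\[
\|D^2E(w_0+\vp)-B\|\lesssim\|\vp\|+\negl\qquad\text{if }\|\vp\|\leq1/k .
\]
By Lemma \ref{linear} and the contraction principle, for a large fixed $C$ there is a unique $\vp\in Y_0$ with $\|\vp\|\leq k^{-C}$ such that $w=w_0+\vp$ satisfies
\begin{equation}\label{mult}
DE(w)|_Y=\sum_{i,j}c_{ij}\,\Xi_i^j
\end{equation}
for some numbers $c_{ij}$. Moreover $\|\vp\|=\negl$. By the implicit function theorem $w$ is a $C^1$ function of $(x,a)$, and by Lemma \ref{approx}
\[
E(w)=-\Phi_k(x,a)+C_nk-\kappa+\negl .
\]
Choose $(x,a)$ maximizing $E(w)$ on the compact set $\cD_k$. Then $\Phi_k(x,a)\leq F_k^*+\negl$ and $x_i\in\inte K_+$. So $(x,a)$ is an interior point of $\cD_k$, hence a critical point of the map $(x,a)\mapsto E(w)$.

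We claim that all $c_{ij}$ vanish. Use normal coordinates, and frames obtained by radial parallel transport, around the chosen points. Let $\partial=\delta_l\,\partial/\partial x_l^p$. Differentiating \eqref{outer}, we get
\[
(\partial\psi,\vp')_*=-\int\sigma\,\partial G^+(\cdot,x_l)\,\vp',\qquad\vp'\in Y.
\]
Hence $\|\partial\psi\|$, $\partial\bar\psi$ and $\int|\partial\sigma|$ are negligible. By \eqref{green} and the separation of the points, $\partial\log\delta_i$ is then negligible for every $i$. Differentiating the formula for $\rho_i$, we find
\[
\Big|\partial\rho_i-\delta_{il}\frac n{\sqrt{n+1}}S^p\rho_l\Big|\leq\negl\,\omega,\qquad|\partial(\rho_iS^j)|\leq C\omega .
\]
The first estimate shows that $\partial w_0-\frac n{\sqrt{n+1}}Z_lS^p$ is negligible in $Y$. The second shows that $\Xi_i^j(\partial\vp)=-\int\partial(\rho_iS^j)\vp=\negl$. By \eqref{matrix}, the $nk\times nk$ matrix with entries $\Xi_i^j(\partial w)$ is a negligible perturbation of $\frac n{\sqrt{n+1}}$ times the identity, so it is invertible. Since $\partial w\in Y$ and $DE(w)[\partial w]=0$, equation \eqref{mult} gives $c_{ij}=0$.

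Thus $DE(w)$ vanishes on $Y$. The derivative of $w$ in a direction $a'\in X$ lies in $a'+Y$, so $DE(w)$ vanishes on $X$ as well. Therefore $w$ is a smooth solution.

Applying $G^+$ to the equation, we obtain $\vp-\int\vp=G^+(he^w-\rho+\sigma)$. By Lemma \ref{approx} and \eqref{weighted}, $\vp$ is negligible in $L^\infty(M)$. Consequently
\[
\Big|\frac2\Lambda fe^{nu_k}-\rho+\sigma\Big|\leq\negl\,\omega .
\]
Also, \eqref{inner} holds for $w$, the function $e^w$ is negligible outside $K_-\cup\bigcup_iB_r(x_i)$, and $w-W\to0$ in $L^1(M)$ by \eqref{Grho}. All remaining assertions now follow from Proposition \ref{discrete} and $\Lambda b_n=2^n(n-1)!$.
\end{proof}

Each of Theorems \ref{thm1}--\ref{thm3} will be deduced from Proposition \ref{exist}, so Theorem \ref{thm4} needs no further proof.

\section{Proof of Theorem \ref{thm1}}

Assume that $X\neq\{0\}$. To find a suitable condenser we let its plates move freely. Let $\cB$ be the convex set of signed measures $\mu\in H^{-n/2}(M)$ with $\mu(M)=0$ and $|\mu|(M)\leq2$, and put $-D=\inf_\cB I$. The form $I^-$ is weakly continuous and bounded on $\cB$, so minimizing sequences converge weakly to minimizers along subsequences. Testing with an element of $X$ gives $D>0$. By homogeneity, the two parts $\mu_\pm$ of a minimizer are probability measures.

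Let $\cM$ be the set of minimizers for which $\mu_+$ and $\mu_-$ have disjoint supports. An element $\mu\in\cM$ is an equilibrium of every condenser with $\supp\mu_\pm\subset K_\pm$. By Lemma \ref{equil}, applied to all such condensers, $v=G\mu$ is continuous, $\osc v=D$, and $\supp\mu_\pm\subset\Gamma_\pm(\mu)$, where
\[
\Gamma_+(\mu)=\{v=\min v\},\qquad\Gamma_-(\mu)=\{v=\max v\}.
\]
We say that $K$ \emph{surrounds} $\mu$ if $\Gamma_\pm(\mu)\subset\inte K_\pm$. In that case $\mu$ is an interior equilibrium of $K$, and all equilibria of $K$ belong to $\cM$.

\begin{lemma}\label{global}
The set $\cM$ is nonempty and weakly compact. For each condenser $K$, the set of $\mu\in\cM$ surrounded by $K$ is relatively open in $\cM$.
\end{lemma}

\begin{proof}
\texttt{Claim:} Let $\mu^j\in\cB$ be a minimizing sequence with continuous potentials $v^j$. Let $\Gamma^j_\pm\supset\supp\mu_\pm^j$ be compact sets with $v^j(y_-)-v^j(y_+)\geq D/2$ for all $y_\pm\in\Gamma_\pm^j$. Then $\liminf\dist(\Gamma_+^j,\Gamma_-^j)>0$.

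Suppose not. Along a subsequence, the distance $s_j$ tends to zero and is attained at points $y_\pm^j\to y_0$, and $\mu^j$ converges weakly to a minimizer $\mu$. As $|\mu|(M)=2$, we also have $|\mu^j|\rightharpoonup|\mu|$. Points have zero $H^{n/2}$-capacity, so $\mu$ has no atoms. By \eqref{green},
\[
\frac D2\leq v^j(y_-^j)-v^j(y_+^j)=2n\int\log\frac{|y_+^j-z|}{|y_-^j-z|}\,d\mu^j(z)+o(1).
\]
On $\supp\mu_+^j$ we have $|y^j_--z|\geq s_j$, so the logarithm is at most $\log2$. On $\supp\mu_-^j$ it is likewise at least $-\log2$. It tends to zero uniformly away from $y_0$. Hence $D/2\leq2n\log2\cdot|\mu|(\{y_0\})=0$. This contradiction proves the claim.

For $t>0$, let $\mu^t$ minimize $I(\mu)+t\int\mu^2$ on $\cB\cap L^2(M)$, and let $-D_t$ be the minimum. Smoothing with the heat kernel shows that $D_t\to D$ as $t\downarrow0$. The potential $v^t$ lies in $H^n(M)$ and so is continuous. With $\tilde v=v^t+t\mu^t$, the first variation gives
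\[
-D_t=\int\tilde v\mu^t=\inf_{\mu\in\cB\cap L^2}\int\tilde v\mu=\operatorname{ess\,inf}\tilde v-\operatorname{ess\,sup}\tilde v .
\]
So $\tilde v$ equals its essential infimum a.e.\ on $\{\mu^t>0\}$, and its essential supremum a.e.\ on $\{\mu^t<0\}$. Hence $v^t(y_-)-v^t(y_+)\geq D_t$ for $y_\pm\in\supp\mu^t_\pm$. By the claim, every weak limit as $t\downarrow0$ belongs to $\cM$.

Next let $\mu^j\in\cM$ converge weakly to $\mu$. The claim, with $\Gamma^j_\pm=\Gamma_\pm(\mu^j)$, shows that $\mu\in\cM$. Let $y_\pm^j\in\Gamma^j_\pm$ converge to $y_\pm$. These points stay away from $\supp\mu^j_\mp$, so semicontinuity of potentials gives $v(y_+)\leq\liminf v^j(y_+^j)$ and $v(y_-)\geq\limsup v^j(y_-^j)$. Thus $v(y_-)-v(y_+)\geq D=\osc v$, and $y_\pm\in\Gamma_\pm(\mu)$. This proves the openness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} ii)]
If $\dim X=1$, then $I=I^+-T^2$ for a linear functional $T$. The convex function $(I^++D)^{1/2}-T$ is nonnegative on $\cB$, and it vanishes exactly at the minimizers with $T>0$. If $\mu,\mu'$ are two of these, it vanishes on the segment between them. This forces $I^+(\mu-\mu')=0$, then $T(\mu)=T(\mu')$, and so $\mu=\mu'$. Hence $\cM=\{\mu,-\mu\}$. A condenser which surrounds $\mu$ has $\mu$ as its only equilibrium, and is therefore stable.
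\end{proof}

In general $\cM$ may be a continuum, for instance when $g_0$ has symmetries. The position of the bubbles is then decided by lower order terms of $F_k$, whose asymptotics we do not know. We circumvent this with a convexity argument.

\begin{proof}[Proof of Theorem \ref{thm1} (completed)]
By Lemma \ref{global} there are condensers $K^1,\dots,K^N$, each surrounding some element of $\cM$, such that every element of $\cM$ is surrounded by one of them. For $\ell\in C^0(M)$ write $F_k(x,\sigma;\ell)$ to display the dependence on $\ell$. Let $F_k^\alpha(\ell)$ be the infimum over the configurations in $K^\alpha$, and put
\[
A_k(\ell)=\min_\alpha F_k^\alpha(\ell),\qquad J_k(\ell)=\frac1k\big(A_k(\ell)-A_k(0)\big).
\]
For large $k$ the functions $J_k$ are concave and $3$-Lipschitz on the separable space $C^0(M)$, and $J_k(0)=0$. So they converge pointwise, along an infinite set $\cN$ of integers, to a continuous concave function $J$. By Mazur's theorem, a continuous concave function on a separable Banach space is G\^ateaux differentiable on a dense set \cite[Theorem 1.20]{Ph}. Let $\ell_*$ be a point of differentiability, and let the measure $\mu_*$ be the derivative.

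\emph{Step 1.} Suppose that $k\to\infty$ within $\cN$, and that $(x,\sigma)$ are configurations in the $K^\alpha$ with $F_k(x,\sigma;\ell_*)\leq A_k(\ell_*)+o(k)$. Then $(\nu-\sigma)/k\rightharpoonup\mu_*$. Indeed, for $\eta\in C^0(M)$ and $t\in\R$,
\[
J_k(\ell_*+t\eta)\leq J_k(\ell_*)+\frac tk\int\eta\,d(\nu-\sigma)+o(1),
\]
and it suffices to let $k\to\infty$ and then $t\to0$ from both sides. Applying this to exact minimizers and using Proposition \ref{discrete}, we see that $\mu_*\in\cM$. Choose $K=K^\beta$ surrounding $\mu_*$.

\emph{Step 2.} We show that $F_k^\beta(\ell_*)\leq A_k(\ell_*)+o(1)$ for $k\in\cN$. It is enough to do so along subsequences. Let $(x,\sigma)$, with $\sigma=\sigma_{x,a}$, be a configuration in a fixed $K^\alpha$ which attains $A_k(\ell_*)$. By Step 1, Proposition \ref{discrete} applies with limit $\mu_*$. Part i) shows that all $x_i$ lie in $K_+$ for large $k$. Part ii) shows that $\sigma\leq e^{o(k)}$, and that $\sigma$ is negligible outside $K_-$. Restrict $\sigma$ to $K_-$ and multiply it by a factor $1+\negl$ to restore its mass. This gives a configuration in $K$. The change in $\sigma$ is at most $\negl\,(\sigma+1)$, so by \eqref{holder} the change in $F_k$ is negligible.

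\emph{Step 3.} Let $\pm f>0$ on $K_\pm$, and assume that $\ell=\log|h|$ satisfies $|\ell-\ell_*|<\eps'$ on $K_+\cup K_-$. Let $\cD_k$ be the set associated with $K$ and $\ell$. By Step 2, every $(x,a)\in\cD_k$ with $k\in\cN$ large satisfies
\[
F_k(x,\sigma_{x,a};\ell_*)\leq A_k(\ell_*)+7\eps'k .
\]
The limits $\mu$ given by Proposition \ref{discrete} belong to $\cM$. By Step 1 and a diagonal argument, they lie in any prescribed neighborhood of $\mu_*$ once $\eps'$ is small enough. By Lemma \ref{global} we can therefore fix $\eps'$ so that $K$ surrounds all of them. They are then interior, and Proposition \ref{exist} applies. The theorem follows with $f_*=\pm\frac\Lambda2e^{\ell_*+Gq}$ on $K_\pm$ and $\eps$ small.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $n=4$. We construct a stable pair of balls on $S^4$ and transplant it to $M$.

\begin{lemma}\label{sphere}
There are metrics on $S^4$, with arbitrarily large $L^2$-norm of the Weyl tensor, which satisfy \eqref{ker}, have a stable condenser consisting of two balls, and are conformally flat near some point outside these balls.
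\end{lemma}

\begin{proof}
In Appendix \textbf{A} we construct a smooth family of metrics $g_\theta$, $\theta\geq\theta_0$, with arbitrarily large Weyl norm, all conformally flat near the poles $p_\pm$ in a neighborhood independent of $\theta$. At $\theta_0$ the Paneitz operator is nonnegative and its kernel is spanned by $1$ and a function $\phi$. This function attains its minimum only at $p_+$ and its maximum only at $p_-$. For $\theta>\theta_0$ the operator has a negative eigenvalue.

Normalize $\phi$ to have mean zero and norm one. As $\theta\downarrow\theta_0$, condition \eqref{ker} holds and $L$ has a simple eigenvalue $-1/\beta$ with $\beta\to\infty$. Its normalized eigenfunction $\phi_\theta$ tends to $\phi$ uniformly. The other nonzero eigenvalues stay away from zero, so
\[
G(x,y)=-\beta\phi_\theta(x)\phi_\theta(y)+8\log\frac1{|x-y|}+O(1).
\]
Let $K_\pm$ be fixed small balls around $p_\pm$, and let $\mu$ be any equilibrium for $g_\theta$. Comparison with $\tau_{p_+,s}-\tau_{p_-,s}$ shows that $-\int\phi_\theta\,d\mu\to\osc\phi$. Hence
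\[
\frac v\beta=(\osc\phi)\,\phi+\frac8\beta(N_1\mu_+-N_1\mu_-)+o(1)\qquad\text{uniformly.}
\]
On $\supp\mu_+$ we have $v\leq\int v\,d\tau_{p_+,s}$ and $\phi\geq\phi(p_+)$. Letting $\theta\downarrow\theta_0$ and then $s\downarrow0$, we infer that $N_1\mu_+/\beta\to0$ uniformly on $\supp\mu_+$, and by \eqref{nearest} on $S^4$. The same holds for $\mu_-$. So $v/\beta\to(\osc\phi)\phi$ uniformly, and \eqref{interior} holds for all equilibria once $\theta$ is close to $\theta_0$.
\end{proof}

\begin{lemma}\label{robust}
Let $K$ be stable in $(M,g_0)$. There is $\eps>0$ with the following property. Let $(M',g')$ be closed and connected and satisfy \eqref{ker}, with Green function $G'$. Let $\Pi:M'\to M$ be a map which is a diffeomorphism over a neighborhood of $K_+\cup K_-$, and use it to regard $K$ as a condenser in $M'$. If $\osc(G'\mu-(G\mu)\circ\Pi)\leq\eps$ for all $\mu\in\cP(K)$ with continuous potential, then $K$ is stable in $M'$.
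\end{lemma}

\begin{proof}
Otherwise there are $\eps_j\to0$ and non-interior equilibria $\mu^j$ in corresponding manifolds $M^j$. Their potentials are continuous by Lemma \ref{equil}. The energies in $M^j$ and in $M$ differ by at most $\eps_j$, so along a subsequence $\mu^j$ converges weakly to an equilibrium $\mu$ in $M$. By Lemma \ref{equil} in $M^j$, on $\supp\mu_+^j$ we have
\[
G\mu^j\leq\int G\mu^j\,d\mu_++\eps_j=c_++o(1).
\]
For small fixed $s$, we also have $G\mu^j=G_s\mu+8N_s\mu^j_++o(1)$ on $K_+$, and $v\geq c_+$ there. With \eqref{nearest} it follows that $\lim_{s\downarrow0}\limsup_j\sup_MN_s\mu_+^j=0$. The same holds for $\mu^j_-$. Thus $G\mu^j\to v$ uniformly. Since $\mu$ is interior, so is $\mu^j$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (completed)]
Let $M_1=S^4$ carry a metric and a condenser $K$ as in Lemma \ref{sphere}. By Appendix \textbf{B}, $M_2=M$ carries a metric which satisfies \eqref{ker} and is flat near a point. After conformal changes, each $M_i$ contains a flat unit ball centered at a point $p_i$, and in $M_1$ this ball is disjoint from $K_\pm$. For small $t>0$ remove the balls $\{|x|\leq t^2\}$, and glue the annuli $\{t^2<|x|<1\}$ by the inversion $x\mapsto t^2x/|x|^2$. We obtain a conformal manifold $M_t$ diffeomorphic to $M$. Recall that $L$ is conformally invariant as a map from functions to measures.

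Let $\eta$ be a measure of mass zero on $M_t$, with total variation $\|\eta\|$. Cut $\eta$ along the sphere $\{|x|=t\}$, and correct the two pieces by opposite multiples of the uniform measure on that sphere. This gives $\eta=\eta_1+\eta_2$, where $\eta_i$ has mass zero, is supported in $M_i\setminus\{|x|<t\}$, and satisfies $\|\eta_i\|\leq2\|\eta\|$. Let $G_i$ be the Green function of $M_i$, and put $v_i=G_i\eta_i-G_i\eta_i(p_i)$. Let $\zeta_i$ be a standard cut-off function on $M_i$ which vanishes for $|x|\leq t^{3/2}$ and equals $1$ outside $\{|x|\leq2t^{3/2}\}$. By \eqref{green}, on the annulus in between,
\[
|x|^j|\nabla^jv_i|\leq C_jt^{1/2}\|\eta\|,\qquad j\geq0.
\]
Hence $\mathcal S\eta=\zeta_1v_1+\zeta_2v_2$ is a function on $M_t$ with $L\mathcal S\eta=\eta+\mathcal R\eta$. Here $\mathcal R\eta$ is the sum of two measures of mass zero, supported in these annuli, with densities at most $Ct^{1/2}\|\eta\|\,|x|^{-4}$. It follows that
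\[
\|\mathcal R\eta\|\leq Ct^{1/2}\|\eta\|,\qquad\sup|\mathcal S\mathcal R\eta|\leq Ct^{1/2}\log(1/t)\,\|\eta\|.
\]
For small $t$, therefore, $\mathcal S(1+\mathcal R)^{-1}$ is a right inverse of $L$ on measures of mass zero. By self-adjointness, $M_t$ satisfies \eqref{ker}. Moreover, for $\mu\in\cP(K)$ the potential in $M_t$ is, up to a constant,
\[
\mathcal S\mu+o(1)=(G_1\mu)\circ\Pi-G_1\mu(p_1)+o(1),
\]
uniformly as $t\downarrow0$. Here $\Pi$ is the identity on $M_1\setminus\{|x|\leq t^2\}$ and maps the rest of $M_t$ to $p_1$. By Lemma \ref{robust}, $K$ is stable in $M_t$ for small $t$.

The Gauss--Bonnet--Chern formula gives $k_P=4\pi^2\chi(M)-\frac18\int|\mathrm{Weyl}|^2$. So $k_P<0$ if the Weyl norm of $M_1$ was chosen large enough. Since $K_\pm$ are disjoint balls and $M$ is connected, there is a diffeomorphism $M_t\to M$ which maps $K_\pm$ into $\{\pm f>0\}$. This gives one metric on $M$ to which Theorem \ref{thm2} i) applies. The conditions \eqref{ker} and $k_P<0$ are open. Stability of $K$ is open too, by Lemma \ref{robust} with $\Pi$ the identity and the continuous dependence of \eqref{green} on the metric. This finishes the proof.
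\end{proof}

\section{Appendix}

\paragraph{\textbf{A}}
We construct the family used in Lemma \ref{sphere}. Let $\gamma_s$ be the Berger metric obtained from the unit sphere $S^3$ by multiplying the metric along the Hopf fibers by $s$. Its Ricci eigenvalues are $2s$ (vertical) and $4-2s$ (horizontal), and its scalar curvature is $8-2s$. The eigenvalues of its Laplacian are $\lambda_h+p^2/s$, where $\lambda_h=l(l+2)-p^2\geq2l$ and the integers $l,p$ satisfy $|p|\leq l$. On $(\R\times S^3,dt^2+\gamma_s)$, at frequency $\tau$ in $t$, the form \eqref{paneitz} acts as multiplication by
\[
\Sigma^2-4p^2+\frac23(8-2s)\Big(\tau^2+\frac{p^2}s\Big)+\frac83(s-1)\lambda_h,\qquad\Sigma=\tau^2+\lambda_h+\frac{p^2}s .
\]
For $l\geq1$ we have $\Sigma>2|p|$ and $\Sigma\geq2$. So for $1\leq s\leq4$ the expression is positive, and it is asymptotic to $\Sigma^2$ for large $\Sigma$. By compactness, there is $s_1\in(4,5)$ such that it is at least $c\Sigma^2$ for all $l\geq1$ and $1\leq s\leq s_1$.

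Fix $\zeta\in C_c^\infty((-1,1))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-\frac12,\frac12]$. For $\theta\in[0,1]$ and large $T$ let
\[
s(t)=1+\theta(s_1-1)\zeta(t/T),\qquad g_\theta=(\cosh t)^{-2}(dt^2+\gamma_{s(t)}).
\]
This is a smooth metric on $S^4$, round for $|t|\geq T$. We compute its Paneitz form in the conformal metric $dt^2+\gamma_{s(t)}$. By $SU(2)$-invariance, the form splits between functions of $t$ and functions with mean zero on every slice. On the latter it is $H^2$-coercive for large $T$, uniformly in $\theta$. Indeed, localizing to $t$-intervals of length $\sqrt T$ and freezing the coefficients costs only $O(T^{-1/2})$ times the square of the $H^2$-norm.

On functions $\phi(t)$ it is a positive multiple of the following Sturm--Liouville form in $\psi=\phi'$:
\[
\int_\R\Big[\Big(\psi'+\frac{s'}{2s}\psi\Big)^2+\Big(\frac23(8-2s)+O(T^{-2})\Big)\psi^2\Big]\sqrt s\,dt .
\]
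For large $T$ this is positive if $\theta\leq1/2$, and it takes negative values if $\theta=1$. Let $\theta_0\in[1/2,1)$ be the largest $\theta$ for which it is nonnegative. Then $P_{g_{\theta_0}}\geq0$, while $P_{g_\theta}$ has a negative eigenvalue for $\theta>\theta_0$. By continuity of the eigenvalues, $\ker P_{g_{\theta_0}}$ contains a nonconstant function $\phi$, which depends only on $t$. Its derivative is a ground state of the Sturm--Liouville form, so it is unique up to a factor and does not vanish. Thus $\phi$ is strictly monotone from pole to pole.

Finally, for $\theta\geq1/2$ and $|t|\leq T/2$ the metric is conformal to the product of an interval with a Berger sphere with $s\in[2,5]$. Such a product is not conformally flat, and so $\int|\mathrm{Weyl}|^2\geq cT$.

\paragraph{\textbf{B}}
We verify that every closed connected four-manifold has a metric which satisfies \eqref{ker} and is flat near a point. Let $g$ minimize $\dim\ker P_g$. For $g'$ close to $g$ in $C^2$, the forms \eqref{paneitz} are close in norm on $H^2(M)$. By minimality, all the eigenvalues of $P_{g'}$ near zero vanish. Hence
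\begin{equation}\label{schur}
|\langle P_{g'}\phi,\phi\rangle|\leq C\|P_{g'}\phi\|^2_{H^{-2}}\qquad\text{for all }\phi\in H^2(M).
\end{equation}
Suppose that $\phi\in\ker P_g$ is not constant. We may assume, after a conformal change, that $|\nabla\phi|=1$ near some point. There $g=dt^2+\gamma_t$ with $t=\phi$. Let $\mathsf B\neq0$ be a trace-free $\gamma_t$-symmetric endomorphism field of the level sets, supported near that point. For small fixed $\eps$ and $\tau\to\infty$ put
\[
g'=dt^2+\gamma_t\big(\exp(\eps\tau^{-2}\cos(\tau t)\mathsf B)\,\cdot,\cdot\big).
\]
Then $\|g'-g\|_{C^2}\leq C\eps$. The volume form, the mean curvature of the level sets and $\Delta\phi$ are unchanged. The shape operator $A$ of the level sets changes by $-\frac\eps2\tau^{-1}\sin(\tau t)\mathsf B+O(\tau^{-2})$.

Let $\mathsf S=\frac23Rg-2\Ric$. By the Gauss and Riccati equations, $\mathsf S(\partial_t,\partial_t)$ equals $\frac23R_{\gamma_t}+\frac43|A|^2$ plus terms depending only on the mean curvature. By the Codazzi equation, the mixed components of $\mathsf S$ involve only tangential derivatives of $A$. So $\mathsf S(\nabla\phi,\cdot)$ changes by $\tau^{-1}\sin(\tau t)$ times a fixed smooth field, plus $O(\tau^{-2})$. An integration by parts in $t$ gives $\|P_{g'}\phi\|_{H^{-2}}=O(\tau^{-2})$. In $\langle P_{g'}\phi,\phi\rangle$, the terms linear in the perturbation oscillate and contribute $O(\tau^{-3})$. What remains is
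\[
\langle P_{g'}\phi,\phi\rangle=\frac{\eps^2}6\tau^{-2}\int|\mathsf B|^2+O(\tau^{-3}).
\]
This contradicts \eqref{schur}, so $g$ satisfies \eqref{ker}.

Now interpolate in normal coordinates between $g$ and the flat metric, on a ball of radius $s\downarrow0$. The new metrics converge to $g$ in $C^1$ and have bounded curvature. Since $H^2\subset W^{1,4}$, their Paneitz forms converge in norm, and \eqref{ker} persists for small $s$.

\end{document}
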